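\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\numberwithin{equation}{section}

\begin{document}

\title[Gap solitons with competing nonlinearities]{Existence and nonexistence of gap solitons with competing nonlinearities: the intermediate regime on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strongly indefinite Schr\"odinger equation
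$$-u''+V(x)u=|u|^{p-2}u-\lambda|u|^{q-2}u,\quad x\in\R,\ 2<q<p,$$
where $V$ is periodic and $0$ lies in a spectral gap. Variational methods treat equations of this type for small and for large $\lambda$. We show that a nontrivial solution exists for every $\lambda$ outside a compact null set, which is finite if $V$ is analytic or if $p$ and $q$ are even integers. We also show that exceptional values occur. If $q$ is not an even integer, then for every $\lambda>0$ there is such a potential for which the equation has no nontrivial decaying solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns strongly indefinite problems whose nonlinear part changes sign. Their energy has the form
$$
\tfrac12\|u^+\|^2-\tfrac12\|u^-\|^2-\mathcal I(u),\quad u=u^++u^-\in X^+\oplus X^-,
$$
where both $X^\pm$ are infinite-dimensional. If $\mathcal I\ge0$, nontrivial critical points are found by linking \cite{KS,TW} or on the Nehari--Pankov manifold \cite{P,SW}. The linking theorems of Chen and Wang \cite{CW} and of Bernini and Bieganowski \cite{BB} allow $\mathcal I$ to change sign, but in applications its negative part has to be small. We ask whether such a restriction belongs to the method or to the problem.

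The model case is
\begin{equation}\label{eq:N}
-\Delta u+V(x)u=|u|^{p-2}u-\lambda|u|^{q-2}u,\quad x\in\R^N,
\end{equation}
with periodic $V$. It describes standing waves in a periodic medium with competing focusing and defocusing responses. Its nontrivial decaying solutions with $0$ in a spectral gap are called \emph{gap solitons}. For $N=1$ it also comes from the time-harmonic Maxwell equation
$$
\nabla\times(\nabla\times\mathbf E)+V\mathbf E=|\mathbf E|^{p-2}\mathbf E-\lambda|\mathbf E|^{q-2}\mathbf E
$$
in a layered dielectric. There $-V=-V(x_1)>0$ is the permittivity multiplied by the squared frequency, and $\mathbf E=(0,u(x_1),0)$.

If $-\Delta+V$ is positive definite, \eqref{eq:N} is solvable for every $\lambda>0$ \cite{BM}. In a spectral gap, the method of \cite{BB} gives a solution for small $\lambda$. Multiplicity and ground states in this regime were obtained in \cite{BBS,B1}. Recently Bieganowski proved existence for large $\lambda$ \cite{B2} and showed that ground states may then fail to exist \cite{B3}. These papers on the indefinite problem are written for $N\ge3$. What happens between the two regimes is left as an open question in \cite{B2}.

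We answer this question in dimension one. Let $2<q<p$, write $f_t(u):=|u|^{t-2}u$, and consider
\begin{equation}\label{eq:main}
-u''+V(x)u=f_p(u)-\lambda f_q(u),\quad x\in\R.
\end{equation}
We assume that
\begin{itemize}
\item[(V)] $V\in L^\infty(\R)$ is $T$-periodic, and the spectrum of $-\frac{d^2}{dx^2}+V$ meets $(-\infty,0)$ but does not contain $0$.
\end{itemize}
For a $2T$-periodic function $u$ we put
\begin{equation}\label{eq:J}
\cJ_\lambda(u):=\int_0^{2T}\frac12\big(u'^2+Vu^2\big)+\frac\lambda q|u|^q-\frac1p|u|^p\,dx.
\end{equation}
Let $\Sigma$ be the set of those $\lambda\in\R$ for which \eqref{eq:main} has a nontrivial $2T$-periodic solution with $\cJ_\lambda(u)=0$.

\begin{Th}\label{th:exist}
Assume (V). For every $\lambda\in\R\setminus\Sigma$ equation \eqref{eq:main} has a nontrivial solution in $H^1(\R)$. The set $\Sigma$ is a compact subset of $(0,\infty)$ of measure zero. It is finite if $V$ is real analytic, or if $p$ and $q$ are even integers.
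\end{Th}

\begin{Ex}
Gap solitons exist for all but finitely many $\lambda$ in the following cases.
\begin{enumerate}
\item[(i)] $V(x)=V_0\cos 2x-\omega$ with $\omega$ in any gap, and $2<q<p$ are arbitrary.
\item[(ii)] The nonlinearity is cubic--quintic, and $V$ is any potential satisfying (V), for instance a piecewise constant one.
\end{enumerate}
\end{Ex}

One might expect the exceptional set to be an artifact of the proof. Our main result says that it is not.

\begin{Th}\label{th:non}
Suppose that $q$ is not an even integer. For every $\lambda>0$ and every $k\ge1$ there is a negative potential $V\in C^k(\R)$ satisfying (V) such that $u=0$ is the only solution of \eqref{eq:main} with $u(x)\to0$ as $|x|\to\infty$.
\end{Th}

For this potential, solitons exist for small $\lambda$ and for large $\lambda$, and all of them disappear at an intermediate value. Hence the restrictions on $\lambda$ in \cite{BB,B2} cannot be removed by any argument that also works for $N=1$. The example is physically admissible, since $V<0$, and it is a very small perturbation of a Mathieu potential (Remark \ref{rem:M}). We do not settle \eqref{eq:N} for $N\ge2$, and we do not know whether Theorem \ref{th:non} holds for even $q$.

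The proof of Theorem \ref{th:exist} rests on an alternative for area-preserving maps of the plane. It builds on arguments of Cartwright and Littlewood \cite{CL}, Mather \cite{Ma} and Oliveira \cite{O}. The homoclinic theorems obtained in that way, see \cite{OC}, assume that fixed points are nondegenerate and that there are no saddle connections. We assume neither, and show instead that the obstruction is a fixed point of \emph{zero action}. Such points correspond to critical points of a nonlinear Rayleigh quotient in the sense of Il'yasov \cite{I}.

For Theorem \ref{th:non} we make the unstable manifold of $0$ coincide exactly with the stable manifold of a periodic solution. This amounts to infinitely many conditions. Such connections are easy to obtain if one may design the nonlinearity, as in autonomous equations \cite[Section 6]{BL} or in McMillan's construction for maps \cite{Mc,LMR}. Here the nonlinearity is prescribed and only the linear potential is free. We use the fact that $f_q$ is not smooth at $0$. Along the separatrix, the zeros of the solution sweep out an interval. A change of $V$ on this interval acts on the splitting of the separatrices through an elliptic operator of finite order, whose symbol contains the factor $\sin(\pi q/2)$. This allows us to cancel the whole splitting.

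The paper is organized as follows. Section \ref{s:abs} contains the abstract alternative, Section \ref{s:set} verifies its assumptions, and Section \ref{s:ex} proves Theorem \ref{th:exist}. The remaining sections are independent of these three. Section \ref{s:reg} gives a sharp regularity estimate for a return map, Section \ref{s:con} constructs the connection, and Section \ref{s:non} proves Theorem \ref{th:non}.

We write $|\cdot|_t$ for the $L^t$-norm and $\|\cdot\|_t$ for the $C^t$-norm, and $C$ stands for positive constants.

\section{Area-preserving maps and homoclinic points}\label{s:abs}

Let $\theta:=z_2\,dz_1$ on $\R^2$, and let $\vartheta$ be the polar angle on the universal cover of $\R^2\setminus\{0\}$. We consider the following conditions.
\begin{itemize}
\item[(A1)] $P:\R^2\to\R^2$ is an odd $C^1$ diffeomorphism with $\det DP=1$, and $S\in C^1(\R^2)$ satisfies $S(0)=0$ and $dS=P^*\theta-\theta$.
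\item[(A2)] $DP(0)$ has eigenvalues $\mu>1$ and $1/\mu$.
\item[(A3)] For a lift $\tilde P$ of $P$ we have $|\vartheta\circ\tilde P-\vartheta|\to\infty$ as $|z|\to\infty$.
\end{itemize}
They also hold for $P^{-1}$, with $-S\circ P^{-1}$ in place of $S$. The unstable and stable manifolds of $0$ are
$$W^u=\{0\}\cup L\cup(-L),\qquad W^s=\{0\}\cup L'\cup(-L'),$$
where $L$ and $L'$ are invariant branches. We parametrize $L$ injectively by $\gamma:\R\to L$ with $P\gamma(t)=\gamma(t+1)$, and put $\omega(L):=\bigcap_t\overline{\gamma([t,\infty))}$.

\begin{Th}\label{th:abs}
Under (A1)--(A3), either $W^u\cap W^s\neq\{0\}$, or there is $z\ne0$ with $Pz=z$ and $S(z)=0$.
\end{Th}

We extend $P$ to the sphere by $P\infty=\infty$. The following observation goes back to \cite{CL}.

\begin{Lem}\label{lem:cut}
Let $U$ be a simply connected domain in the sphere with $P^nU=U$. Let a crosscut $c$ divide it into domains $U_1$ and $U_2$, with $U_1$ bounded. If $P^nU_i\cap U_i\ne\emptyset$ for $i=1,2$, then $P^nc$ meets $c$ in $U$.
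\end{Lem}

\begin{proof}
Otherwise one of the domains $U_1$, $P^nU_1$ contains the other together with the other's crosscut. Their difference then has nonempty interior, although their areas are equal and finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:abs}]
Assume that $W^u\cap W^s=\{0\}$.

\textbf{Step 1.} \textit{One of the branches $L$, $L'$ is bounded.}

By (A2) we may choose the lift with $|\vartheta\circ\tilde P-\vartheta|<\pi$ near the origin. It preserves every lift of $L$ and of $L'$. Orient $\vartheta$ and choose $R$ so that $\vartheta\circ\tilde P-\vartheta>2\pi$ for $|z|\ge R$.

Suppose that both branches are unbounded. Let $\ell$ and $\ell'$ be their initial arcs, ending at their first points $\zeta$ and $\zeta'$ on the circle $|z|=R$. The lifts of the curve $\ell\cup\{t\zeta:t\ge1\}$ divide the cover into strips. A lift of $\ell'$ lies in one of them, which for $|z|\ge R$ has the form $\vartheta_0<\vartheta<\vartheta_0+2\pi$.

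Take the lift of the ray $\{t\zeta':t\ge1\}$ in this strip, and let $c$ be its image under $\tilde P$. The curve $c$ starts in the strip, because $P\ell'\subset\ell'$. It meets no lift of $\ell$, because $P^{-1}\ell\subset\{|z|<R\}$. Since $\vartheta>\vartheta_0+2\pi$ on $c$, it does not meet the radial part of the boundary of the strip either. So $c$ stays in the strip. This is impossible, since $|z|\to\infty$ and $\vartheta>\vartheta_0+2\pi$ along $c$.

\textbf{Step 2.} \textit{If $L$ is bounded and $0\notin\omega(L)$, there is $z\neq0$ with $Pz=z$ and $S(z)=0$.}

The set $\omega(L)$ is closed and invariant, so it is disjoint from $L$. Hence the invariant continuum $K:=\overline L$ is a $C^1$ arc near each point of $L$. Let $U$ be the component of its complement in the sphere that is adjacent to the left side of $L$. Then $U$ is simply connected and $PU=U$.

Let $h:\D\to U$ be a Riemann map. We use Carath\'eodory's theory of prime ends \cite[Chapter 2]{Po}. The map $\hat P:=h^{-1}Ph$ extends to a homeomorphism of $\overline\D$. The left side of $L$ corresponds to a $\hat P$-invariant open arc $A\subset\partial\D$, and $h$ extends to a continuous injection of $\D\cup A$ with $h(A)=L$. Let $e$ be the endpoint of $A$ corresponding to $t\to+\infty$. Then $\hat Pe=e$.

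By Wolff's lemma \cite[Section 2.2]{Po} there are $r_n\downarrow0$ such that the lengths of the crosscuts $c_n:=h(\D\cap\partial B(e,r_n))$ tend to $0$. The domains $U_n:=h(\D\cap B(e,r_n))$ are bounded for large $n$ and decrease to the empty set. Hence their areas $|U_n|$ tend to $0$.

Since $\hat P$ fixes $e$ and is continuous, Lemma \ref{lem:cut} shows that $Pc_n$ meets $c_n$ for large $n$. The length of $Pc_n$ tends to $0$ as well. Let $z_n=\gamma(t_n)$, with $t_n\to\infty$, be the endpoint of $c_n$ that comes from $A$. Then $|Pz_n-z_n|\to0$, so a subsequence of $(z_n)$ converges to a fixed point $z\in\omega(L)$. In particular $z\ne0$.

Integrating $dS$ along $L$ from $0$ to $z_n$, we get
$$S(z_n)=\int_{\gamma([t_n,t_n+1])}\theta.$$
Close this arc by following $Pc_n$ from $Pz_n$ until it first meets $c_n$, and then following $c_n$ back to $z_n$. In $\D\cup A$ this is a Jordan curve that bounds a subdomain of $\D\cap B(e,r_n)$. Its image is therefore a rectifiable Jordan curve bounding a subdomain of $U_n$. Green's formula gives
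$$|S(z_n)|\le|U_n|+C\big(\operatorname{length}c_n+\operatorname{length}Pc_n\big)\to0.$$
Thus $S(z)=0$.

\textbf{Step 3.} \textit{If $L$ is bounded and $0\in\omega(L)$, then $W^s\subset\overline{W^u}$.}

By the Hartman--Grobman theorem there are continuous coordinates $(x,y)$ near $0$ in which $P(x,y)=(\mu x,y/\mu)$ for $|x|,|y|\le\mu^2$. They can be taken odd, because after an odd cut-off the conjugacy at bounded distance from the identity is unique.

Let $\gamma(t_n)\to0$ with $t_n\to\infty$. For large $n$ these points do not lie on the axes. Their backward iterates accumulate at a nonzero point of the $y$-axis. So the symmetric invariant continuum $K:=\overline{W^u}$ meets $L'$.

It remains to prove that $L'\subset K$. This is Mather's accumulation lemma \cite{Ma}, and we include the argument. If it fails, some open subarc $c$ of $L'$ is a crosscut of a component $U$ of the complement of $K$. The arcs $P^nc$ are pairwise disjoint. Let $c$ divide $U$ into $U_1$ and $U_2$, with $\infty\notin U_1$. The sets $P^nU_1$, $n\ge0$, lie in a fixed disc, because their boundaries do. There is $n\ge1$ with $P^nU_i\cap U_i\neq\emptyset$ for $i=1,2$. Indeed, if $\infty\in U_2$ we apply Poincar\'e recurrence to $U_1$, and otherwise to $U_1\times U_2$ under $P\times P$. This contradicts Lemma \ref{lem:cut}.

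\textbf{Step 4.} \textit{Conclusion.}

Suppose that the required fixed point does not exist. By Step 1 we may assume that $L$ is bounded. Steps 2 and 3 give $W^s\subset\overline{W^u}$, so $L'$ is bounded too. The same steps for $P^{-1}$ then give $\overline{W^u}=\overline{W^s}$.

We finish as in \cite{O}, using the coordinates of Step 3, with $L$ leaving $0$ along the positive $x$-axis. After replacing $y$ by $-y$ if necessary, $W^u$ meets the interior of the symmetric set
$$\Omega:=\{0<xy\le\mu^{-3},\ |x|\le1,\ |y|\le1\}.$$
Hence so does $W^s$.

Let $\zeta$ and $\zeta'$ be the first points of $L$ and $L'$ in $\Omega$. They exist because the branches meet the axes only in their initial segments. Since $P^{-1}\zeta\notin\Omega$, at $\zeta$ we have $|y|>1/\mu>|x|$. In the same way $|x|>|y|$ at $\zeta'$. Close the initial arcs of $L$ and $L'$ by the segments from $\zeta$ and $\zeta'$ to $0$. We get Jordan curves $\Gamma$ and $\Gamma'$, and $\Gamma$ meets $\pm\Gamma'$ only at $0$.

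Near $0$ the curve $\Gamma$ consists of the ray of angle $0$ and a ray of angle $\beta$ or $\beta+\pi$, where $\beta\in(\frac\pi4,\frac\pi2)$. The curves $\pm\Gamma'$ together consist of the rays of angles $\beta'$, $\frac\pi2$, $\beta'+\pi$, $\frac{3\pi}2$, where $\beta'\in(0,\frac\pi4)$. Exactly one of these four angles lies in $(0,\beta)$, and exactly one lies in $(\beta+\pi,2\pi)$. So one of the curves $\pm\Gamma'$ crosses $\Gamma$ at their only common point. This contradicts the Jordan curve theorem.
\end{proof}

\section{Functional setting -- verification of (A1)--(A3)}\label{s:set}

Assume (V) and fix $\lambda\in\R$. Along a solution of \eqref{eq:main}, the quantity
$$E:=\tfrac12u'^2+\tfrac1p|u|^p-\tfrac\lambda q|u|^q+C_0$$
satisfies $E\ge 1+\frac12(u^2+u'^2)$ for a suitable $C_0$, and $|E'|=|Vuu'|\le CE$. Hence solutions are global. Moreover $\min_{[0,2T]}|(u,u')|\to\infty$ as $|(u,u')(0)|\to\infty$.

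For the solution with $(u,u')(0)=z$ put $Pz:=(u,u')(2T)$, and let $S(z)$ be the integral in \eqref{eq:J}. Then (A1) holds, the identity for $dS$ being the first variation formula. By Floquet theory \cite{E}, the point $0$ lies outside the spectrum exactly when the multipliers of $-u''+Vu=0$ are real and different from $\pm1$. As we have doubled the period, (A2) follows.

Given $j\ge1$, let $\vartheta_j$ be the clockwise angle of $(ju,u')$. Since $-uu''\ge j^2u^2-C_j$, we have
$$\vartheta_j'=j\,\frac{u'^2-uu''}{j^2u^2+u'^2}\ge\frac j2\quad\text{on }[0,2T]$$
for large $|z|$. The angle $\vartheta_j$ differs from the clockwise angle of $(u,u')$ by less than $\pi/2$. Since $j$ is arbitrary, (A3) holds.

A nonzero point of $W^u\cap W^s$ gives a nontrivial solution that decays exponentially together with its derivative. Thus Theorem \ref{th:abs} yields the following.

\begin{Prop}\label{prop:alt}
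If $\lambda\notin\Sigma$, then \eqref{eq:main} has a nontrivial solution in $H^1(\R)$.
\end{Prop}

\section{Existence of a nontrivial solution}\label{s:ex}

Let $X:=H^1(\R/2T\Z)$ and
$$\cZ:=\{(u,\lambda)\in X\times\R:\ u\ne0,\ \cJ_\lambda'(u)=0,\ \cJ_\lambda(u)=0\}.$$
Then $\Sigma$ is the projection of $\cZ$ to $\R$.

\begin{Lem}\label{lem:comp}
The set $\cZ$ is compact, and $\lambda>0$ on it.
\end{Lem}

\begin{proof}
Put $\kappa:=\frac{q(p-2)}{p(q-2)}>1$. The identities $\cJ_\lambda(u)=\cJ_\lambda'(u)(u)=0$ give
$$\lambda|u|_q^q=\kappa|u|_p^p,\qquad |u'|_2^2+(\kappa-1)|u|_p^p=-\int_0^{2T}Vu^2\,dx.$$
The second identity bounds $u$ in $X$, independently of $\lambda$. The first then gives $0<\lambda\le\kappa|u|_\infty^{p-q}\le C$.

The linear operator is invertible on $2T$-periodic functions. So the equation yields $|u|_\infty\le C(|u|_\infty^{q-1}+|u|_\infty^{p-1})$, and $u$ stays away from $0$. Finally, the equation bounds $u''$ in $L^\infty$.
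\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exist}]
In view of Proposition \ref{prop:alt} and Lemma \ref{lem:comp}, it suffices to study the values of $\lambda$ on $\cZ$ near a given point $(u_0,\lambda_0)\in\cZ$.

Write $\cJ_\lambda(u)=\frac1q|u|_q^q\,(\lambda-\mathcal R(u))$ for $u\neq0$. The quotient $\mathcal R$ is of class $C^2$, and $\Sigma$ is the set of its critical values. The Hessian $\mathcal R''(u_0)$ is a nonzero multiple of $\cJ_{\lambda_0}''(u_0)$. It is Fredholm, and its kernel consists of solutions of a linear second order equation, so it has dimension at most two. The Lyapunov--Schmidt reduction gives a function of at most two variables with locally the same critical values. This function is $C^2$, since its gradient is a projection of $\mathcal R'$ composed with a $C^1$ map. The critical values of a $C^2$ function of two variables form a null set \cite{Mo}. Hence $\Sigma$ has measure zero.

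If $p$ and $q$ are even integers, $P$ and $S$ are real analytic in $(z,\lambda)$. If $V$ is analytic, translate $x$ so that $u_0(0)\ne0$. We claim that $P$ and $S$ are then analytic near $((u_0,u_0')(0),\lambda_0)$. The zeros of $u_0$ are simple, and between them the equation is analytic. Near a zero we take $u$ as the independent variable. The resulting system for $x$, $u'$ and the action is continuous in $u$ and holomorphic in $(x,u',\lambda)$. Its solutions depend analytically on the data, and the claim follows.

In both cases $\cZ$ is locally the real analytic set $\{Pz=z,\ S(z)=0\}$. Suppose that $\lambda$ is not constant on it near $(u_0,\lambda_0)$. The curve selection lemma \cite{Lo} gives an analytic arc in this set that starts at the given point and along which $\lambda$ is not constant. Along the arc, however,
$$0=\frac d{dt}\cJ_{\lambda(t)}(u(t))=\frac{\lambda'(t)}q|u(t)|_q^q.$$
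This is a contradiction. So $\lambda$ is locally constant on the compact set $\cZ$, and $\Sigma$ is finite.
\end{proof}

\section{Regularity of the return map}\label{s:reg}

From now on $q$ is not an even integer. Put $M:=\lfloor q\rfloor+3$ and fix $s>\max\{M,k+2\}$ such that neither $s$ nor
$$\sigma:=s+q$$
is an integer. For small $\eps>0$ and $\pi$-periodic $a,b$ we consider
\begin{equation}\label{eq:v}
v''+v=\eps N(y,v),\qquad N(y,v):=\tfrac8\pi\alpha\cos(2y)\,v+a(y)f_q(v)-b(y)f_p(v).
\end{equation}
If $a>0$ and $b=a^{(p+2)/(q+2)}$, a change of variables turns \eqref{eq:v} into \eqref{eq:main}; see Section \ref{s:non}.

\subsection*{The averaged system}
In the coordinates $v=r\sin(y-\xi)$, $v'=r\cos(y-\xi)$, equation \eqref{eq:v} becomes
\begin{equation}\label{eq:polar}
(\xi',r')=\eps N\big(y,r\sin(y-\xi)\big)\,\big(r^{-1}\sin(y-\xi),\ \cos(y-\xi)\big).
\end{equation}
This system is $\pi$-periodic in $y$. For fixed $(\xi,r)$, the integral of its right-hand side over a period is $\eps r^{-1}(\partial_rG,-\partial_\xi G)$, where
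\begin{equation}\label{eq:G}
G:=H_\alpha(\xi,r)+\frac{r^q}q\big((a-1)*|\sin|^q\big)(\xi)-\frac{r^p}p\big((b-1)*|\sin|^p\big)(\xi).
\end{equation}
Here convolutions are taken on $\R/\pi\Z$, and
$$H_\alpha:=r^2\big(n(r)-\alpha\cos2\xi\big),\quad n(r):=c_qr^{q-2}-c_pr^{p-2},\quad c_t:=\frac1t\int_0^\pi\sin^ty\,dy.$$
For $a=b=1$ we get the vector field
$$X_\alpha:=\big(2n(r)+rn'(r)-2\alpha\cos2\xi,\ -2\alpha r\sin2\xi\big),$$
which conserves $H_\alpha$.

The function $n$ has a nondegenerate maximum at some $r_*>0$, and $n'>0$ on $(0,r_*)$. Put $\alpha_*:=n(r_*)$, $H:=H_{\alpha_*}$ and $X_*:=X_{\alpha_*}$. The point $(0,r_*)$ is a hyperbolic saddle of $X_*$. Define $\psi_*:(-\frac\pi4,0)\to(0,r_*)$ by
$$n(\psi_*(\xi))=\alpha_*\cos2\xi.$$
On the graph of $\psi_*$ we have $H=0$, $\partial_rH>0$ and $\dot\xi>0$. So this graph is an orbit of $X_*$ going from $r=0$ to the saddle.

Fix disjoint compact intervals $I_-,I_1,I_+\subset(-\frac\pi4,0)$, in this order from left to right. We choose them so that, for some $t_0>0$, the time $-t_0$ flow on the graph maps $I_+$ into the interior of $I_-$. Fix also a compact interval $I_0$ in the interior of $I_1$, and a compact interval $I\subset(-\frac\pi4,0)$ containing $I_-\cup I_+$ in its interior.

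\subsection*{The half-period maps}
Let $\tau:=(\eps,\alpha,z_1,z_2)$. Let $\tilde v$ solve \eqref{eq:v}, with $(z_1a,z_2b)$ in place of $(a,b)$, under the conditions $\tilde v(\xi)=0$ and $\tilde v'(\xi)=1$. Put
$$Z^\pm(\xi,\tau):=(\tilde v,\tilde v')(\pm\tfrac\pi2),\qquad \xi\in I_2:=[-\tfrac{3\pi}8,\tfrac\pi8].$$
The next lemma says that $Z^\pm$ is exactly $q$ derivatives smoother than the coefficients. Our construction allows no loss here. The telescoping sum in the proof is a device of Meyer \cite{Me}.

\begin{Lem}\label{lem:reg}
Let $a-1$ and $b-1$ be supported in $I_1+\pi\Z$ and range over a bounded subset of $C^s$. Let $(\alpha,z_1,z_2)$ range over a bounded set, and let $|\eps|$ be small. Then $Z^\pm$ and each of its derivatives with respect to $\tau$ is bounded in $C^\sigma(I_2)$. The same holds in $C^{\sigma+2}(I')$ for each compact interval $I'\subset I_2\setminus I_1$.
\end{Lem}

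\begin{proof}
We treat $Z=Z^+$; the other case follows by reflection. We allow complex $\tau$. The function $Z$ will be holomorphic in $\tau$, so by Cauchy's inequalities it suffices to estimate $Z$ itself. Fix an integer $m>s+M$.

\textbf{Step 1.} \textit{Approximation of the coefficients.}

Take $\varrho\in C_0^\infty(\R)$ with small support, integral $1$, and vanishing moments of orders $1,\dots,m$. Put $a_j:=a*2^j\varrho(2^j\cdot)$, with convolution on $\R$, and $\Lambda:=2^j$. Since $s>M$,
\begin{equation}\label{eq:aj}
\|a_j\|_{M+l}\le C\Lambda^l,\qquad 0\le l\le m.
\end{equation}
The function $2\varrho(2\cdot)-\varrho$ is the $M$-th derivative of a test function whose moments of orders $0,\dots,m-M$ vanish. Hence
\begin{equation}\label{eq:Aj}
a_{j+1}-a_j=A_j^{(M)},\qquad \|A_j\|_i\le C\Lambda^{i-M-s},\quad 0\le i\le M+m.
\end{equation}
The function $A_j$ vanishes in a fixed neighbourhood of $I'\cup\{\frac\pi2\}$. We approximate $b$ in the same way.

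\textbf{Step 2.} \textit{Bounds for solutions with coefficients satisfying \eqref{eq:aj}.}

Put $\ell:=\frac\pi2-\xi$ and $y=\xi+\ell t$ for $t\in(0,1]$. Let $\cA$ be the space of functions $f(t,\xi)$ with the norm
$$\max_{i\le M,\ l\le m}\ \sup\big|(t\partial_t)^i(\Lambda^{-1}\partial_\xi)^lf\big|.$$
It is a Banach algebra, with a product constant independent of $\Lambda$. The dilations $f\mapsto f(\nu t,\xi)$, $0<\nu\le1$, do not increase the norm. Smooth functions, nonnegative powers of $t$, and the coefficients evaluated at $\xi+\ell t$ are bounded in $\cA$ independently of $\Lambda$.

Write $\tilde v=tW(t,\xi)$, and let $\tilde N$ be $N$ with the coefficients $(z_1a,z_2b)$. Duhamel's formula reads
$$W(t)=\frac{\sin\ell t}t+\eps\ell\int_0^1\sin\big(\ell t(1-\nu)\big)\,\tilde N\big(\xi+\ell\nu t,\ \nu tW(\nu t)\big)\,d\nu.$$
The first term is smooth and bounded below by a positive constant. Real powers of $W$ are holomorphic maps on a fixed ball of $\cA$ around this term, and $f_q(tW)=t^{q-1}W^{q-1}$. So for small $|\eps|$ the contraction principle gives a solution $W$ that is holomorphic in $\tau$ and bounded in $\cA$.

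The potential $\partial_v\tilde N(y,\tilde v)$ of the linearized equation is then bounded in $\cA$. By the same argument, so is the fundamental matrix of that equation. Its inverse is bounded as well, since its determinant is $1$.

By variation of constants, the derivative of $Z$ with respect to $a$ in a direction $\dot a$ has the form
\begin{equation}\label{eq:dZ}
\int_0^1t^{q-1}\,\dot a(\xi+\ell t)\,K(t,\xi)\,dt,
\end{equation}
where $K$ is bounded in $\cA$. The derivative with respect to $b$ has the same form, because $t^{p-q}\in\cA$.

\textbf{Step 3.} \textit{Summation.}

Take $\dot a=A_j^{(M)}$. Split \eqref{eq:dZ} by a smooth cut-off function of $\Lambda t$. The part $t\le2/\Lambda$ is $O(\Lambda^{-s-q})$. In the part $t\ge1/\Lambda$ we integrate by parts $M$ times. There are no boundary terms, and we get the bound
$$C\Lambda^{-M-s}\int_{1/\Lambda}^1t^{q-1-M}\,dt\le C\Lambda^{-s-q}.$$
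Applying $(\Lambda^{-1}\partial_\xi)^l$ to \eqref{eq:dZ}, with $l\le m$, produces integrals of the same kind. By \eqref{eq:Aj} they obey the same bound.

Let $Z_j$ correspond to $(a_j,b_j)$. Integrating along the segment from $(a_j,b_j)$ to $(a_{j+1},b_{j+1})$, we obtain
$$\|Z_{j+1}-Z_j\|_l\le C2^{j(l-\sigma)},\qquad 0\le l\le m.$$
Moreover $\|Z_0\|_m\le C$ by Step 2, and $Z_j\to Z$ pointwise. As $\sigma<m$ is not an integer, $Z$ is bounded in $C^\sigma$.

For $\xi\in I'$ the integrand in \eqref{eq:dZ} vanishes for $t$ below a fixed positive number. Integration by parts then gives $\Lambda^{-s-M}$ in place of $\Lambda^{-\sigma}$, and $s+M>\sigma+2$.
\end{proof}

The solution of \eqref{eq:v} with $v(\xi)=0$ and $v'(\xi)=r>0$ is $r\tilde v$, where $z=(r^{q-2},r^{p-2})$. Let $\Theta^\pm(\xi,r)$ be its coordinates, in the sense of \eqref{eq:polar}, at $y=\pm\frac\pi2$. Lemma \ref{lem:reg} and Taylor's formula in $\eps$ give
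\begin{equation}\label{eq:Theta}
\Theta^\pm=\id+\eps X^\pm+O(\eps^2)\ \text{ in }C^\sigma,\qquad X^+-X^-=r^{-1}(\partial_rG,-\partial_\xi G).
\end{equation}
This holds on compact subsets of $I_2\times(0,\infty)$, and $X^\pm$ are bounded in $C^\sigma$ there. The \emph{return map}
$$F:=(\Theta^-)^{-1}\circ\Theta^+$$
is conjugate to the period map of \eqref{eq:polar}. The equality $F(\xi,r)=(\xi_1,r_1)$ means that the next zero of $v$ is $\xi_1+\pi$, and that $v'=-r_1$ there.

\section{Existence of a saddle connection}\label{s:con}

\subsection*{The choice of coefficients}
On $\R/\pi\Z$ put $\cK_tw:=(w*|\sin|^t)'$. If $t>0$ is not an even integer, the beta integral and the reflection formula give
$$\int_0^\pi\sin^ty\ e^{-2ijy}\,dy=-2^{-t}\,\Gamma(t+1)\sin\frac{\pi t}2\ \frac{\Gamma(|j|-t/2)}{\Gamma(|j|+t/2+1)},\qquad j\in\Z.$$
Thus $\cK_q$ is an elliptic Fourier multiplier of order $-q$, and its symbol vanishes only at $j=0$. This is the only place where we use the assumption on $q$. The multiplier $\cK_p$ has order at most $-p$.

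Let $\cK_q^{-1}$ be the inverse of $\cK_q$ on functions of mean zero, extended by zero to constants. It has order $q$. We use two standard facts \cite{T}. A multiplier of order $d$ maps $C^t$ boundedly to $C^{t-d}$ if both exponents are positive non-integers. Its kernel is smooth off the diagonal.

Put
$$c(\xi,r):=-\tfrac1qr^{q-1}\partial_rH(\xi,r),\qquad c_*(\xi):=c(\xi,\psi_*(\xi))<0.$$
Fix a smooth function $\chi_1$ supported in $I_1$ and equal to $1$ near $I_0$. The set
$$\cC_\eps:=\{g\in C^\sigma:\ \operatorname{supp}g\subset I_0,\ \|g\|_\sigma\le1,\ \|g\|_0\le\eps\}$$
is convex and compact in $C^0$. For $g\in\cC_\eps$ we define the $\pi$-periodic functions
\begin{equation}\label{eq:w}
w:=\chi_1\,\cK_q^{-1}(g/c_*),\qquad a:=1+w,\qquad b:=a^{(p+2)/(q+2)}.
\end{equation}

Below, $o(1)$ refers to the limit $\eps+|\alpha-\alpha_*|\to0$. All bounds and limits are uniform in $g\in\cC_\eps$. We often use interpolation: a family that is bounded in $C^t$ and is $o(1)$ in $C^0$ is $o(1)$ in $C^{t'}$ for every $t'<t$.

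In particular, $w$ and $b-1$ are bounded in $C^s$ and are $o(1)$ in $C^{s'}$ for $s'<s$. The function $(1-\chi_1)\cK_q^{-1}(g/c_*)$ is $O(\eps)$ in every $C^t$, and so is the mean of $g/c_*$. Hence, in $C^\sigma$,
\begin{equation}\label{eq:Kw}
\begin{gathered}
\cK_qw=g/c_*+o(1),\qquad \cK_p(b-1)=o(1),\\
w*|\sin|^q=o(1),\qquad (b-1)*|\sin|^p=o(1).
\end{gathered}
\end{equation}

\subsection*{The separatrices}

\begin{Lem}\label{lem:sep}
For small $\eps+|\alpha-\alpha_*|$ the following hold.
\begin{enumerate}
\item[(i)] $F$ has a hyperbolic fixed point near $(0,r_*)$. Its stable manifold contains a locally invariant graph $r=\psi^s(\xi)$ over a neighbourhood of $I_+$, and $\psi^s=\psi_*+o(1)$ in $C^\sigma(I_+)$.
\item[(ii)] There is a backward invariant arc $\Gamma$ issuing from $r=0$, along whose backward orbits $r\to0$. It contains a graph $r=\psi^u(\xi)$ over a neighbourhood of $I$. The function $\psi^u$ is bounded in $C^\sigma(I)$, and $\psi^u=\psi_*+o(1)$ in $C^1(I)$ and in $C^\sigma(I_-)$.
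\item[(iii)] Define $\varphi$ by $F(\xi,\psi^u(\xi))=(\varphi(\xi),\psi^u(\varphi(\xi)))$. Then $\eps/C\le\varphi(\xi)-\xi\le C\eps$ on $I$. The iterates $\varphi^j$, $j\in\Z$, are bounded in $C^\sigma$ as long as the orbit stays in $I$.
\item[(iv)] For fixed $\alpha\ne\alpha_*$ and small $\eps$, the difference $\psi^u-\psi^s$ has the sign of $\alpha-\alpha_*$ on $I_+$.
\end{enumerate}
For fixed $\eps$, the functions $\psi^u$, $\psi^s$ and $\varphi$ depend continuously in $C^1$ on $(\alpha,g)\in\R\times\cC_\eps$, where $\cC_\eps$ carries the $C^0$ topology.
\end{Lem}

\begin{proof}
Let $d:=\lceil\sigma\rceil$. By \eqref{eq:Theta}, $F=\id+\eps Y$, where $Y$ is bounded in $C^\sigma$ and $Y=X_*+o(1)$ in $C^0$, hence in $C^2$. For $\xi$ away from $I_1$, Lemma \ref{lem:reg} bounds $Y$ in $C^{\sigma+2}$, so that $Y=X_*+o(1)$ in $C^{d+1}$.

Thus $F$ is an Euler scheme for $X_*$. For $|j|\le C/\eps$, the map $F^j$ differs from the time $j\eps$ flow by $o(1)$ in $C^1$. The same is true in $C^d$ along orbits that stay away from $I_1$.

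If $f$ is bounded in $C^1$, then $\|Y\circ f\|_\sigma\le C(1+\|f\|_\sigma)$. Since $F^{j+1}=F^j+\eps Y\circ F^j$, Gronwall's inequality shows that these iterates are bounded in $C^\sigma$. Negative iterates are treated in the same way.

We use the stable manifold theorem in the following form: the local invariant manifolds of a hyperbolic fixed point depend continuously in $C^d$ on the map in $C^d$ \cite{PM}. Apply it to $F^{\lfloor1/\eps\rfloor}$ near $(0,r_*)$. Since $F$ commutes with this map and is close to the identity, it preserves the fixed point and its invariant manifolds. Taking $O(1/\eps)$ backward iterates, we get (i).

Near $r=0$ we pass to the variables $(\xi,z_1,z_2)$. The maps $\Theta^\pm$ have the form $(\xi^\pm(\xi,\tau),\,r\rho^\pm(\xi,\tau))$, where $\xi^\pm$ and $\rho^\pm$ are smooth functions of $Z^\pm$. So they are restrictions of the maps
$$(\xi,z_1,z_2)\mapsto\big(\xi^\pm,\ z_1(\rho^\pm)^{q-2},\ z_2(\rho^\pm)^{p-2}\big)$$
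to the invariant surface $z=(r^{q-2},r^{p-2})$. By Lemma \ref{lem:reg}, the resulting extension of $F$ near $(-\frac\pi4,0,0)$ is $\id+\eps\hat Y$, where $\hat Y$ tends in $C^{d+1}$ to
$$\big(qc_qz_1-pc_pz_2-2\alpha_*\cos2\xi,\ \ -2(q-2)\alpha_*z_1\sin2\xi,\ \ -2(p-2)\alpha_*z_2\sin2\xi\big).$$
This field vanishes at $(-\frac\pi4,0,0)$. Its eigenvalues there are $-4\alpha_*$, in the direction of $\xi$, and $2(q-2)\alpha_*$ and $2(p-2)\alpha_*$.

As before, the extension of $F$ has a hyperbolic fixed point, which lies on the invariant line $z=0$. Its local unstable manifold is a graph $\xi=\Xi(z)$. The arc
$$\xi=\Xi(r^{q-2},r^{p-2}),\qquad 0<r\le r_0,$$
is backward invariant. Locally in $r>0$ it converges in $C^d$ to a piece of the graph of $\psi_*$. Taking $O(1/\eps)$ forward iterates, we get (ii).

Next, $\varphi=\id+\eps Y_1(\xi,\psi^u(\xi))$, where $Y_1$ is the first component of $Y$. The function multiplying $\eps$ is bounded in $C^\sigma$ and is uniformly close to $\psi_*n'(\psi_*)>0$. So (iii) follows from the same Gronwall estimate.

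For fixed $\alpha$ and $\eps\to0$, the same argument shows that the two graphs converge to separatrices of $X_\alpha$. These lie on the levels $H_\alpha=0$ and $H_\alpha=\kappa(\alpha)$, where $\kappa(\alpha)$ is the value of $H_\alpha$ at the saddle. We have $\kappa(\alpha_*)=0$, $\kappa'(\alpha_*)=-r_*^2$, and $\partial_rH_\alpha>0$ near the graphs. This gives (iv).

Finally, for fixed $\eps$ the maps $F$ and its extension depend continuously on $(\alpha,g)$ in $C^0$, hence in $C^2$ by interpolation. The last assertion follows.
\end{proof}

We measure the splitting by
$$D(\xi):=H(\xi,\psi^u(\xi))-H(\xi,\psi^s(\xi)),\qquad\xi\in I_+.$$
It has the sign of $\psi^u-\psi^s$. The map $F$ is $C^1$-close to the identity and preserves the graph of $\psi^s$, so it preserves each side of this graph. Therefore
\begin{equation}\label{eq:sign}
\operatorname{sgn}D(\varphi(\xi))=\operatorname{sgn}D(\xi)\qquad\text{whenever }\xi,\varphi(\xi)\in I_+,
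\end{equation}
where $\operatorname{sgn}0=0$.

For a function $f$ supported in $I_0\cup I_+$, put
$$\Pi f(\xi):=\eps\sum_jf(\varphi^j(\xi)),\qquad\xi\in I.$$
The sum runs over the $O(1/\eps)$ points of the orbit that lie in $I$. The function $\Pi f$ is $\varphi$-invariant. By Lemma \ref{lem:sep}(iii),
\begin{equation}\label{eq:Pi}
\|\Pi f\|_\sigma\le C\|f\|_\sigma,\qquad \Pi(f\,\Pi f_1)=\Pi f\ \Pi f_1.
\end{equation}

\begin{Lem}\label{lem:D}
We have $D=\Pi g+o(1)$ in $C^\sigma(I_+)$.
\end{Lem}

\begin{proof}
Put $E^\pm(\xi):=H\big(\Theta^\pm(\xi,\psi^u(\xi))\big)$. By the definition of $F$ we have $E^+=E^-\circ\varphi$. By \eqref{eq:Theta},
$$E^+-E^-=\eps\,\big[\nabla H\cdot(X^+-X^-)\big](\xi,\psi^u(\xi))+O(\eps^2)\quad\text{in }C^\sigma(I).$$
We insert \eqref{eq:G}. The term $H_\alpha$ contributes $\nabla H\cdot X_\alpha=O(|\alpha-\alpha_*|)$. By \eqref{eq:Kw}, all other terms are $o(1)$ in $C^\sigma$, except for $c(\xi,\psi^u)\,\cK_qw$.

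The function $f:=c(\xi,\psi^u)/c_*-1$ is bounded in $C^\sigma$ and is $o(1)$ in $C^0$. So
$$\|fg\|_\sigma\le C\big(\|f\|_0\|g\|_\sigma+\|f\|_\sigma\|g\|_0\big)=o(1).$$
Together with \eqref{eq:Kw} this gives
$$E^-\circ\varphi-E^-=\eps\,\big(g+o(1)\big)\quad\text{in }C^\sigma(I).$$

Let $J:=\lfloor t_0/\eps\rfloor$, so that $\varphi^{-J}(I_+)\subset I_-$. Summing along backward orbits and using Lemma \ref{lem:sep}(iii), we get
$$E^-=E^-\circ\varphi^{-J}+\eps\sum_{j=1}^Jg\circ\varphi^{-j}+o(1)=E^-\circ\varphi^{-J}+\Pi g+o(1)\quad\text{in }C^\sigma(I_+).$$
Now $E^-=H(\xi,\psi^u)+O(\eps)$ in $C^\sigma(I)$, and $H(\xi,\psi_*)=0$. Hence Lemma \ref{lem:sep}(i),(ii) show that $E^-=o(1)$ in $C^\sigma(I_-)$ and that $H(\xi,\psi^s)=o(1)$ in $C^\sigma(I_+)$. The claim follows.
\end{proof}

\subsection*{The fixed point}

\begin{Prop}\label{prop:con}
For every small $\eps>0$ there are $\alpha$ near $\alpha_*$ and $g\in\cC_\eps$ such that $\psi^u=\psi^s$ on $I_+$.
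\end{Prop}

\begin{proof}
Fix $\xi_0\in I_+$ and smooth nonzero functions $\chi_0,\chi_+\ge0$, supported in $I_0$ and $I_+$ respectively. By Lemma \ref{lem:sep}(iii), $\Pi\chi_0$ and $\Pi\chi_+$ are bounded below by a positive constant. So the nonnegative functions
$$\beta_0:=\chi_0/\Pi\chi_0,\qquad\beta_+:=\chi_+/\Pi\chi_+$$
are bounded in $C^\sigma$, and $\Pi\beta_0=\Pi\beta_+=1$.

Let $B:=[\alpha_*-\eta,\alpha_*+\eta]$. For $(\alpha,g)\in B\times\cC_\eps$ define
$$m:=\Pi(g-\beta_+D),\qquad \tilde g:=\beta_0\,\big(m-m(\xi_0)\big),$$
and let $\tilde\alpha$ be the point of $B$ nearest to $\alpha-D(\xi_0)$.

\textbf{Step 1.} \textit{The map $(\alpha,g)\mapsto(\tilde\alpha,\tilde g)$ has a fixed point.}

By Lemma \ref{lem:D} and \eqref{eq:Pi},
$$m=\Pi g-\Pi\beta_+\,\Pi g+o(1)=o(1)\quad\text{in }C^\sigma(I).$$
The function $m-m(\xi_0)$ vanishes on the orbit of $\xi_0$, whose points are $O(\eps)$ apart. Hence $\|\tilde g\|_\sigma=o(1)$ and $\|\tilde g\|_0=o(\eps)$.

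Choose $\eta$ so small that $\tilde g\in\cC_\eps$ whenever $\alpha\in B$ and $\eps\le\eta$. Then take $\eps$ so small that Lemma \ref{lem:sep}(iv) applies at both endpoints of $B$. We have a continuous self-map of the compact convex set $B\times\cC_\eps\subset\R\times C^0$. Schauder's theorem gives a fixed point.

\textbf{Step 2.} \textit{At the fixed point, $D\equiv0$.}

At the right endpoint of $B$ we have $D(\xi_0)>0$, so $\tilde\alpha<\alpha$. At the left endpoint $\tilde\alpha>\alpha$. Hence $\alpha$ is an interior point of $B$, and $D(\xi_0)=0$.

Applying $\Pi$ to $g=\tilde g$, we get $\Pi g=m-m(\xi_0)$. By the definition of $m$, this means that $\Pi(\beta_+D)$ is constant. By \eqref{eq:sign} and $\Pi\beta_+=1$, the value of $\Pi(\beta_+D)$ at any $\xi\in I_+$ has the sign of $D(\xi)$. Taking $\xi=\xi_0$ shows that the constant is zero. Therefore $D\equiv0$ on $I_+$.
\end{proof}

\section{Nonexistence of a nontrivial solution}\label{s:non}

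\begin{proof}[Proof of Theorem \ref{th:non}]
Take $\eps$, $\alpha$ and $g$ from Proposition \ref{prop:con}, and $a,b$ from \eqref{eq:w}.

\textbf{Step 1.} \textit{Equation \eqref{eq:v} has no nontrivial solution tending to $0$ at both ends.}

The period map of \eqref{eq:v} in the variables $(v,v')$ is odd and of class $C^1$. Its derivative at $0$ is $-(\id+\eps A+O(\eps^2))$. Here $A$ is the linear vector field given in polar form by $(-2\alpha\cos2\xi,-2\alpha r\sin2\xi)$, and its eigenvalues are $\pm2\alpha$. So $0$ is hyperbolic, and its unstable manifold has two opposite branches.

By Lemma \ref{lem:sep}(ii), $\Theta^+(\Gamma)$ is an initial arc of one of these branches. The part of $\Gamma$ over $I_+$ contains a fundamental domain of $F$, since $\varphi$ moves points only by $O(\eps)$.

Suppose that $v\ne0$ tends to $0$ at $\pm\infty$. The equation gives $v''\to0$, and hence $v'\to0$. So $v$ lies on the unstable manifold of $0$. After a translation by a multiple of $\pi$ and a change of sign, there is $\xi\in I_+$ with
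$$v(\xi)=0,\qquad v'(\xi)=\psi^u(\xi)=\psi^s(\xi).$$
The forward orbit of this point under $F$ converges to the fixed point near $(0,r_*)$. Hence $|v'|$ has a positive limit along the zeros of $v$ at $+\infty$. This is a contradiction.

\textbf{Step 2.} \textit{Conclusion.}

Put $\rho:=a^{1/(q+2)}$, so that $b=\rho^{p+2}$. Given $\lambda>0$, let $\delta:=\lambda^{1/(p-q)}$ and $\nu:=(\delta^{p-2}/\eps)^{1/2}$. Set
$$x:=\frac1\nu\int_0^y\rho^2\,dy',\qquad u(x):=\delta\,\rho(y)v(y).$$
A direct computation gives
$$u_{xx}=\delta\nu^2\rho^{-3}\big(v''-\rho\,(1/\rho)''v\big).$$
Hence $v$ solves \eqref{eq:v} if and only if $u_{xx}=Vu+\lambda f_q(u)-f_p(u)$, where
\begin{equation}\label{eq:V}
V(x):=\nu^2\rho^{-4}\Big(-1+\tfrac8\pi\eps\alpha\cos2y-\rho\,(1/\rho)''\Big).
\end{equation}

This potential is periodic and belongs to $C^{s-2}\subset C^k$. It is negative for small $\eps$, since $\rho\to1$ in $C^2$. In particular the spectrum meets $(-\infty,0)$. The same substitution transforms the linearization of \eqref{eq:v} at $0$ into $-u''+Vu=0$. By Step 1, the Floquet multipliers of this equation are real and different from $\pm1$. So $0$ is not in the spectrum, and (V) holds.

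Finally, $u$ tends to $0$ at $\pm\infty$ exactly when $v$ does. By Step 1 this forces $u=0$.
\end{proof}

\begin{Rem}\label{rem:M}
At the fixed point, $g$ is a bounded multiple of a function that is bounded in $C^\sigma$ and has zeros $O(\eps)$ apart. Rolle's theorem gives $\|g\|_0=O(\eps^{\lfloor\sigma\rfloor})$, in line with the smallness of the splitting for near-identity maps \cite{FS}. If $s$ is large, interpolation yields $\|w\|_{k+2}=O(\eps^k)$.

Take $\lambda=\eps^{(p-q)/(p-2)}$, so that $\nu=1$. Then, on a period, the potential \eqref{eq:V} differs from the Mathieu potential $-1+\frac8\pi\eps\alpha\cos2x$ by $O(\eps^k)$ in $C^k$. Thus all gap solitons can disappear in a medium of arbitrarily low contrast.
\end{Rem}

\end{document}
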